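# A Uniformly Accurate Scheme for Solitary Waves in Elastic Bars with Multiple Sections and Layers

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct and analyse a conservative scheme for the coupled Boussinesq equations that govern longitudinal waves in a layered bar with delamination. Any number of sections and layers is allowed, and the coupling between layers may contain time derivatives. Solitons evolve over times of order $1/\epsilon$, where $\epsilon$ is the small wave parameter. We prove that the solution exists on this time scale, and that the scheme converges there at second order on meshes fitted to the travel time. When the layers share a mesh, extrapolation gives any even order in the maximum norm. The error constants are independent of $\epsilon$, of the number of sections and of their lengths. The effect of an imperfectly fitted mesh appears as an explicit factor.

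**Keywords:** finite-difference scheme, solitary wave, delamination, uniform error estimate

## 1. Introduction

Bulk strain solitons travel over long distances in elastic waveguides [1], and in a layered bar they are sensitive to loss of bonding [2–4]. The displacements satisfy Boussinesq equations in each section, coupled between layers where the bond is soft. Displacement and normal stress are continuous between sections.

Finite-difference methods treating two sections at a time were given in [5, 6]. Tranter [7] extended them to any number of sections and layers, for coupling without time derivatives. His scheme remains the direct solver in recent work on delamination detection [8, 9]. It is formally of second order, and the stability of its interior stencil was discussed in [10]. We know of no convergence theorem for it, or for any other scheme for this interface problem.

The waves must be followed up to times of order $1/\epsilon$, and over such times a truncation error $O(h^2)$ usually becomes $O(h^2/\epsilon)$. Bounds of that type were proved for weakly nonlinear Klein–Gordon equations in [11]. Integrators that avoid this loss were constructed in [12] for dispersive equations with constant coefficients, and a fourth-order scheme for a single Boussinesq equation is given in [13]. None of these works has interfaces. For a Boussinesq system with a floating obstacle, Bresch, Lannes and Métivier [14] proved existence up to times of order $1/\epsilon$, and a numerical method was developed in [15].

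This paper gives a scheme with a proved error bound
$$C\big[(1+\eta/\epsilon)\,\kappa^2\big]^m,\qquad 0\le t\le T/\epsilon .$$
Here $\kappa$ is the time step, $m\ge1$ is arbitrary when the layers share a mesh, and $\eta$ measures how far the travel time across a cell differs from $\kappa$. For the standard delamination problem $\eta=O(\epsilon)$, so the order is $2m$ uniformly in $\epsilon$.

Several ingredients are classical: the box scheme [16], cells of equal travel time [17], the averaged nonlinearity [18], relative energy [19], and comparison with an error expansion [20]. The interior stencil of [7] is also exact for $\epsilon=0$ at Courant number one. From [14] we take the strategy of estimating time derivatives first and recovering space derivatives from an oscillator equation. The new contributions are the scheme for the interface problem and the estimates that are uniform in $\epsilon$ and in the geometry.

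Section 2 describes the equations and the scheme. Section 3 states and proves the convergence results and applies them to a finite delamination. Section 4 gives conclusions and limitations.

## 2. Numerical Method for a Bar With $M$ Sections and $K$ Layers

The method of [7] introduces ghost points at each interface. It neglects the influence of neighbouring interfaces on each other, with a longer elimination sketched for short sections. It then selects a root of a quadratic equation. We avoid these steps by discretising the balance of momentum across the whole bar.

### 2.1. Governing Equations

Let the sections be $(x_{l-1},x_l)$, $l=1,\dots,M$, with $x_M-x_0\ge1$. Let $u(x,t)\in\mathbb R^K$ collect the displacements of the layers. For $0<\epsilon\le1$ we consider
$$
\rho u_{tt}+\epsilon\mathcal Lu=\sigma_x,\qquad \sigma=au_x+\epsilon\,(bu_{xtt}+qu_x^2),\qquad \mathcal Lu=L_0u+L_1u_t+L_2u_{tt}. \tag{1}
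$$
Both $u$ and $\sigma$ are continuous, and $\sigma=0$ at $x_0$ and $x_M$. The initial data $u^{\rm in}$ and $v^{\rm in}$ for $u$ and $u_t$ are continuous.

All coefficients are constant in each section. The coefficients $\rho,a,b,q$ act componentwise, as do products and inequalities of vectors. The matrices $L_i$ are symmetric and positive semidefinite. For some $\Lambda\ge1$,
$$\Lambda^{-1}\le\rho,a,b\le\Lambda,\qquad |q|,|L_i|\le\Lambda .$$

To recover the system of [7], multiply the equation of layer $k$ by a weight $\rho_k>0$. This gives $a=\rho_kc^2$, $b=2\rho_k\beta$, $q=-6\rho_k\alpha$ and $L_1=L_2=0$. The matrix $L_0$ has the required form when $\rho_k\delta_{l,k}=\rho_{k+1}\gamma_{l,k+1}\ge0$. This says that bonding forces are equal and opposite, and it holds in all the examples of [7]. The end condition $\sigma=0$ is equivalent to zero strain when $u_x$ and $u_{xt}$ vanish initially at the ends.

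We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm over the bar, and
$$\|f\|_r=\sum_{i\le r}\big(\|\partial_x^if\|+\|\partial_x^if\|_\infty\big),$$
with derivatives taken within sections. Continuous functions satisfy Sobolev's inequality $\|f\|_\infty\le C(\|f\|+\|f_x\|)$, with $C$ independent of the geometry.

A family of functions $f$, indexed by $\epsilon$, is a **pulse** if for all $r$ and $N$
$$f=g+\epsilon^N\hat f,\qquad \|g\|_r+\|\hat f\|_r\le C_{r,N},$$
where $g$ is smooth and vanishes near every $x_l$. Pulses are preserved by sums, products, differentiation and multiplication by the coefficients.

We assume that $u^{\rm in}_x$, $v^{\rm in}$ and $L_0^{1/2}u^{\rm in}$ are pulses. This covers the incident soliton of [7], placed in the first section at distance at least $\epsilon^{-1/2}$ from its ends, when the layers there are uncoupled or carry the same wave. For a fixed $\epsilon$, every piecewise smooth function is a pulse.

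### 2.2. Discretisation

Let $t_n=n\kappa$. In each layer, divide each section into equal cells of width $h$, which may depend on the layer and the section. Put
$$
c=\sqrt{a/\rho},\qquad \nu=\frac{h}{c\kappa},\qquad \eta=\max|1-\nu^2|,\qquad \lambda=1+\frac\eta\epsilon, \tag{2}
$$
and assume $\nu\le2$. Let $h_{\min}$ be the smallest width. Using $\lceil \ell/(c\kappa)\rceil$ cells in a section of length $\ell$ gives
$$
|1-\nu^2|\le 2c\kappa/\ell \tag{3}
$$
there, and $\nu=1$ if the travel time $\ell/c$ is a multiple of $\kappa$.

Let $S$ be the space of continuous piecewise linear vector functions on these meshes. Let $I$ denote nodal interpolation and $\Pi$ averaging over cells, so that $(Iw)_x=\Pi w_x$. Define
$$\mathcal M(v,\varphi)=(\rho\Pi v,\Pi\varphi)+\epsilon(bv_x,\varphi_x)+\epsilon(L_2v,\varphi),\qquad \Psi(y,y')=\tfrac13(y^2+yy'+y'^2).$$
A superscript $n+\frac12$ denotes the mean of levels $n$ and $n+1$.

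Starting from $U^0=Iu^{\rm in}$ and $V^0=Iv^{\rm in}$, the scheme determines $U^n,V^n\in S$ by
$$
\begin{aligned}
&U^{n+1}-U^n=\kappa V^{n+1/2},\\
&\kappa^{-1}\mathcal M(V^{n+1}-V^n,\varphi)+\big(aU_x^{n+1/2}+\epsilon q\Psi(U_x^n,U_x^{n+1}),\varphi_x\big)+\epsilon\big(L_0U^{n+1/2}+L_1V^{n+1/2},\varphi\big)=0
\end{aligned} \tag{4}
$$
for all $\varphi\in S$. For uncoupled layers this is a three-point difference equation: the jump in cell stress at a node equals half the sum of the inertial forces of the two adjacent cells. Interface nodes are treated like all others.

Taking $\varphi=U^{n+1}-U^n$ gives
$$
\begin{aligned}
\mathcal H^{n+1}-\mathcal H^n&=-\epsilon\kappa\,(L_1V^{n+1/2},V^{n+1/2}),\\
\mathcal H&=\tfrac12\mathcal M(V,V)+\tfrac12(aU_x,U_x)+\tfrac\epsilon3(qU_x^2,U_x)+\tfrac\epsilon2(L_0U,U).
\end{aligned} \tag{5}
$$
Energy is therefore conserved when $L_1=0$.

To find $U^{n+1}$, start from $W=U^n$ and iterate the map $W\mapsto W^+$ defined by
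$$
\mathcal B(W^+-U^n,\varphi)=\tfrac2\kappa\mathcal M(V^n,\varphi)-\big(aU^n_x+\epsilon q\Psi(U^n_x,W_x),\varphi_x\big)-\epsilon(L_0U^n,\varphi), \tag{6}
$$
where
$$\mathcal B(Z,\varphi)=\tfrac2{\kappa^2}\mathcal M(Z,\varphi)+\tfrac12(aZ_x,\varphi_x)+\epsilon\big((\tfrac12L_0+\tfrac1\kappa L_1)Z,\varphi\big).$$
The fixed points of this map are the solutions of (4). The matrix of $\mathcal B$ is symmetric, positive definite and independent of $n$, so it is factorised once. It is block tridiagonal on a shared mesh and banded on the meshes used in (3).

## 3. Convergence Results

### 3.1. Main Theorems

Let $J=[-1,T/\epsilon+1]$. We consider solutions that satisfy, for some $R\ge1$,
$$
4\epsilon|qu_x|\le a,\qquad \sum_{j\le5}\|\partial_t^ju_x\|_\infty\le R\qquad\text{for }t\in J. \tag{7}
$$
Constants may depend on $K,\Lambda,T,R$, on the constants $C_{r,N}$ of the data, and on the order of a derivative or expansion. **They never depend on $\epsilon$, $M$, the lengths of the sections or the mesh.** A function $w$ is *regular* if every $\|\partial_t^jw\|_r$ is bounded on $J$ by such a constant.

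**Theorem 1.** *There are $T,R,\epsilon_0>0$, depending only on $K$, $\Lambda$ and the $C_{r,N}$, such that for $\epsilon\le\epsilon_0$ problem (1) has a unique piecewise smooth solution on $J$, and it satisfies (7). Moreover, whenever (7) holds, for any $T$, $R$ and $\epsilon\le1$, the functions $u_t$, $u_x$ and $\sigma$ are regular.*

For $i=1,\dots,m$, let $U_{(i)}$ be computed with steps $\kappa/i$ and $h/i$. The extrapolated solution on the original mesh is
$$\widehat U^n=\sum_{i=1}^m\omega_i\,IU_{(i)}^{\,in},\qquad \omega_i=\prod_{k\le m,\ k\ne i}\frac{i^2}{i^2-k^2},$$
where the superscript $in$ is the time level $i\cdot n$.

**Theorem 2.** *Assume (7) and fix $m\ge1$. There is a constant $c_0>0$ such that, if*
$$
\lambda\kappa^2\le c_0\sqrt{h_{\min}}, \tag{8}
$$
*the following statements hold for $0\le t_n\le T/\epsilon$.*

*(a) Scheme (4) has exactly one solution with $8\epsilon|qU^n_x|\le3a$. Iteration (6) converges to it with contraction factor at most $C\kappa^2$.*

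*(b) The scheme is of second order:*
$$\|U_x^n-\Pi u_x(t_n)\|+\|\Pi V^n-\Pi Iu_t(t_n)\|\le C\lambda\kappa^2 .$$

*(c) If the layers share a mesh, then*
$$\|\widehat U_x^n-\Pi u_x(t_n)\|+\|\widehat U_x^n-\Pi u_x(t_n)\|_\infty\le C(\lambda\kappa^2)^m .$$

*(d) Estimate (b) remains true if (6) is stopped after two linear solves per step. Estimate (c) remains true if it is stopped after $m+2$ solves.*

When $\lambda$ is bounded, (8) allows sections as short as a constant times $\kappa^4$.

### 3.2. Bounds for the Exact Solution

**Lemma 1.** *Let $w\in H^1$ satisfy*
$$((\rho+\epsilon L_2)w,\varphi)+\epsilon(bw_x,\varphi_x)=(f,\varphi)+(g,\varphi_x)\qquad\text{for all }\varphi\in H^1.$$
*Then $\|w\|_{r+1}\le C\epsilon^{-p_r}(\|f\|_r+\|g\|_r)$ for some $p_r$. If $f$ and $g$ are pulses, so is $w$.*

*Proof.* Put $\tilde\rho=\rho+\epsilon L_2$. Coercivity gives $\|w\|+\|w_x\|\le C\epsilon^{-1}(\|f\|+\|g\|)$. The flux $\tau=\epsilon bw_x-g$ is continuous, with $\tau_x=\tilde\rho w-f$. Sobolev's inequality therefore bounds $w$ and $\tau$ in $L^\infty$. Differentiating these two relations alternately gives the estimate.

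If $f$ and $g$ are smooth and vanish near every $x_l$, the same is true of
$$w_N=\sum_{i<N}(\epsilon\tilde\rho^{-1}b\,\partial_x^2)^i\,\tilde\rho^{-1}(f-g_x).$$
This function solves the equation up to a residual $O(\epsilon^N)$. For general pulses, apply this construction to their leading parts. The estimate bounds the remaining error by $C\epsilon^{N-p_r}$, and $N$ is arbitrary. ∎

By Lemma 1, problem (1) is an ordinary differential equation for $(u,u_t)$ in the space of continuous functions with finite norm $\|\cdot\|_{r+1}$. It has a unique local solution, smooth in $t$. This solution persists while $\|u_x\|_\infty$ is bounded, by Gronwall's inequality and induction on $r$. Here we use $\|u_x^2\|_0\le C\|u_x\|_\infty\|u_x\|_0$ and $\|u_x^2\|_r\le C\|u_x\|_{r-1}\|u_x\|_r$ for $r\ge1$.

Differentiating the equation in $t$ and using Lemma 1 also shows that all derivatives of $u_x$ and $u_t$ at $t=0$ are pulses.

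We next consider the linear problem
$$
\rho w_{tt}+\epsilon\mathcal Lw+\epsilon F=\tau_x,\qquad \tau=(a+\epsilon p)w_x+\epsilon bw_{xtt}+\epsilon G, \tag{9}
$$
with $w$ and $\tau$ continuous and $\tau=0$ at the ends. Put
$$E[w]^2=\|w_t\|^2+\|w_x\|^2+\epsilon\|w_{xt}\|^2+\epsilon(L_0w,w).$$
Time integrals and suprema below are over the interval between $0$ and $t$.

**Lemma 2.** *Let $|\epsilon p|\le a/2$ and $1+\|p\|_\infty+\|p_t\|_\infty\le P$. The following bounds hold with $C_*$ depending only on $K$, $\Lambda$ and an upper bound for $\epsilon P(1+|t|)$.*

*(a) Solutions of (9) satisfy*
$$E[w](t)\le C_*\Big(E[w](0)+\epsilon\|G(0)\|+\epsilon\!\int(\|F\|+\|G_t\|)\Big).$$

*(b) If $\epsilon by_{tt}+(a+\epsilon p)y+\epsilon G=s$, then, with $|\cdot|$ either the $L^2$ or the $L^\infty$ norm,*
$$|y(t)|\le C_*\Big(|y(0)|+|y_t(0)|+\epsilon|G(0)|+\epsilon\!\int|G_t|+\max_{i\le3}\sup|\partial_t^is|\Big).$$

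*Proof.* (a) The quantity
$$Q=\tfrac12\big[((\rho+\epsilon L_2)w_t,w_t)+((a+\epsilon p)w_x,w_x)+\epsilon(bw_{xt},w_{xt})+\epsilon(L_0w,w)\big]$$
is equivalent to $E[w]^2$. Testing (9) with $w_t$ gives
$$\frac{d}{dt}\big[Q+\epsilon(G,w_x)\big]=\epsilon\big[\tfrac12(p_tw_x,w_x)-(L_1w_t,w_t)+(G_t,w_x)-(F,w_t)\big].$$
Integrate, use $\|G(t)\|\le\|G(0)\|+\int\|G_t\|$, and apply Gronwall's inequality.

(b) The function $z=y-s/a$ satisfies $\epsilon bz_{tt}+(a+\epsilon p)z+\epsilon\tilde G=0$, where $\tilde G=G+(bs_{tt}+ps)/a$. At each $x$,
$$\partial_t\big[\tfrac12\epsilon bz_t^2+\tfrac12(a+\epsilon p)z^2+\epsilon\tilde Gz\big]=\tfrac12\epsilon p_tz^2+\epsilon\tilde G_tz .$$
The argument of (a) bounds $z$ pointwise. We then take norms in $x$, using Minkowski's inequality for the time integral. ∎

**Proof of Theorem 1.** Put
$$e=u_x,\qquad e_j=\partial_t^je,\qquad X_k=\sum_{j\le k}\|e_j\|_\infty,\qquad E_k=\sum_{j\le k}E[\partial_t^ju].$$
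The function $\partial_t^ju$ solves (9) with $F=0$ and $\tau=\partial_t^j\sigma$. For $j=0$ we have $p=qe$ and $G=0$. For $j\ge1$ we have $p=2qe$ and
$$G=H_j:=q\sum_{0<i<j}\binom ji e_ie_{j-i}.$$
Each product in $\partial_tH_j$ has one factor of index at most $(j+1)/2$ and the other of index at most $j$.

Suppose that $4\epsilon|qe|\le a$ and $X_k\le R$ between $0$ and $t$, where $k\ge5$. In the next three steps $C_*$ may also depend on $k$ and the data, but it depends on $R$ only through $\epsilon R(1+|t|)$.

1. For $j\le2k$ we have $\|\partial_tH_j\|\le CRE_{2k}$. Lemma 2(a) and Gronwall's inequality give $E_{2k}\le C_*$.
2. For $j\le2k-1$, equation (1) gives $\|\partial_t^j\sigma\|+\|\partial_t^j\sigma_x\|\le C(1+\epsilon R)E_{2k}$. Since $\sigma$ is continuous, $\|\partial_t^j\sigma\|_\infty\le C_*$.
3. Apply Lemma 2(b) with $y=e_j$ and $s=\partial_t^j\sigma$, for $j\le k+1$. Step 2 supplies the bounds on $s$, because $k+4\le2k-1$. Also $\|\partial_tH_j\|_\infty\le CRX_{k+1}$. Gronwall's inequality gives $X_{k+1}\le C_*$.

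Take $k=5$, and let $C_*$ be the constant for $\epsilon R(1+|t|)\le1$. Choose $R$ to exceed twice each of $1$, $C_*$ and $X_5(0)$. Put $T=1/(2R)$ and $\epsilon_0=1/(8\Lambda^2R)$. Then $\epsilon R(1+|t|)\le1$ on $J$, and $X_5\le R$ implies both $4\epsilon|qe|\le a$ and $X_5\le R/2$. Continuity in $t$ proves the first assertion.

Now assume (7). Induction on $k$ bounds every $X_k$ and $E_k$, and every time derivative of $\sigma$ in $L^2\cap L^\infty$. By Sobolev's inequality the same holds for $u_t$ and its time derivatives. The term $\epsilon L_0u$ is bounded in $L^2$ by the energy, and in $L^\infty$ by integrating $\epsilon L_0u_t$ from $t=0$.

For space derivatives we use induction on their order $r\ge1$. The identity $\partial_x^r\sigma=\partial_x^{r-1}(\rho u_{tt}+\epsilon\mathcal Lu)$ bounds every $\partial_t^j\partial_x^r\sigma$. The function $y=\partial_t^j\partial_x^re$ satisfies the equation of Lemma 2(b) with
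$$p=2qe,\qquad s=\partial_t^j\partial_x^r\sigma,\qquad G=q\big[\partial_t^j\partial_x^r(e^2)-2ey\big].$$
Each term of $G_t$ is either already bounded, or is a bounded function times $\partial_t^i\partial_x^re$ with $i\le j$. Summing over time derivatives and applying Gronwall's inequality, in $L^2$ and in $L^\infty$, completes the induction. ∎

**Lemma 3.** *Assume (7) and let $p=2qu_x$. Let $F$ and $G$ be regular, with all their time derivatives at $t=0$ being pulses. Let $w(0)$ and $w_t(0)$ be continuous pulses. Then (9) has a solution on $J$. The functions $w_t$ and $w_x$ are regular, and all their derivatives at $t=0$ are pulses.*

*Proof.* Lemma 1 makes (9) a linear ordinary differential equation. This gives existence and the claim at $t=0$.

After applying $\partial_t^j\partial_x^r$, the extra term in the stress is $\epsilon[\partial_t^j\partial_x^r(pw_x)-p\,\partial_t^j\partial_x^rw_x]$. The time derivative of the bracket has bounded coefficients, by Theorem 1. It contains only terms $\partial_t^i\partial_x^{r'}w_x$ with $r'<r$, or with $r'=r$ and $i\le j$. Steps 1–3 and the induction on $r$ therefore apply to $w$ and $\tau$, with no bootstrap needed. ∎

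### 3.3. Stability

Put $\zeta=1/(16\Lambda^2)$. Let $\tilde U^n,\tilde V^n\in S$ satisfy the first equation of (4) exactly, and the second with right-hand side $(F^n,\varphi)+(G^n,\varphi_x)$. Suppose that
$$
\begin{gathered}
\|F^n\|+\|G^n\|+\kappa^{-1}\|G^{n+1}-G^n\|\le\epsilon d,\\
\|\tilde U^n_x-\Pi u_x(t_n)\|_\infty\le\zeta,\qquad \|\tilde U_x^{n+1}-\tilde U_x^n\|_0\le C\kappa .
\end{gathered} \tag{10}
$$
Write $\theta=U-\tilde U$, $\chi=V-\tilde V$ and
$$\mathcal N_n^2=\mathcal M(\chi^n,\chi^n)+\|\theta_x^n\|^2+\epsilon(L_0\theta^n,\theta^n).$$

**Lemma 4.** *Assume (7), (10) and $\mathcal N_0\le d$. If $(d+\kappa^2)/\sqrt{h_{\min}}$ is below a sufficiently small constant, then Theorem 2(a) holds and $\mathcal N_n\le Cd$. If (6) is stopped after $s\ge2$ solves, then $\mathcal N_n\le C(d+\kappa^{2s-2})$.*

*Proof.* Since $h\le2\Lambda\kappa$, the hypothesis forces $\kappa$ and $d$ to be small. For $\varphi\in S$,
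$$
\|\varphi_x\|_\infty\le h_{\min}^{-1/2}\|\varphi_x\|,\qquad \|\varphi\|\le\|\Pi\varphi\|+2\Lambda\kappa\|\varphi_x\|. \tag{11}
$$
Assume inductively that the claimed bound holds up to level $n$. The constant obtained below does not depend on the smallness threshold, which is chosen last.

*Solvability.* Let $\mathcal S$ be the set of $W\in S$ with $\|W_x-\tilde U_x^{n+1}\|_\infty\le\zeta$ and $\|W_x-\tilde U_x^{n+1}\|\le1$. It contains $U^n$, by (10) and (11). Its elements satisfy $8\epsilon|qW_x|\le3a$ and $|W_x|\le R+1$.

For $W\in\mathcal S$ put $Y=W^+-\tilde U^{n+1}-\theta^n$. Then
$$
\begin{aligned}
\mathcal B(Y,\varphi)={}&\tfrac2\kappa\mathcal M(\chi^n,\varphi)-(a\theta^n_x,\varphi_x)-\epsilon(L_0\theta^n,\varphi)-(F^n,\varphi)-(G^n,\varphi_x)\\
&-\epsilon\big(q[\Psi(U_x^n,W_x)-\Psi(\tilde U^n_x,\tilde U_x^{n+1})],\varphi_x\big).
\end{aligned}
$$
Take $\varphi=Y$. We use (11), the bound $(1+\epsilon/\kappa^2)\|Y_x\|^2\le C\mathcal B(Y,Y)$, and $\epsilon/(1+\epsilon/\kappa^2)\le\kappa^2$. These give
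$$
\|W_x^+-\tilde U_x^{n+1}\|\le C(\mathcal N_n+d)+C\kappa^2\|W_x-\tilde U_x^{n+1}\|. \tag{12}
$$
By (11), $W^+\in\mathcal S$. The same calculation for two elements of $\mathcal S$ gives
$$\|(W_1^+-W_2^+)_x\|\le C\kappa^2\|(W_1-W_2)_x\|.$$
As $W^+$ depends only on $W_x$, the iteration converges to a fixed point in $\mathcal S$.

Suppose that two solutions both satisfy $8\epsilon|qU_x|\le3a$. Their difference $Z$ then obeys $\mathcal B(Z,Z)\le\frac38(aZ_x,Z_x)$, so $Z=0$.

*Energy estimate.* Put $\tilde e=\tilde U_x$ and $\vartheta=\theta_x$, and interpolate both linearly in $\xi\in[0,1]$ between levels $n$ and $n+1$. Since $\Psi(y,y')=\int_0^1(y+\xi(y'-y))^2d\xi$,
$$
\big[\Psi(U^n_x,U^{n+1}_x)-\Psi(\tilde e^n,\tilde e^{n+1})\big](\vartheta^{n+1}-\vartheta^n)=\Big[\tilde e\vartheta^2+\tfrac13\vartheta^3\Big]_{\xi=0}^{\xi=1}-(\tilde e^{n+1}-\tilde e^n)\int_0^1\vartheta^2d\xi .
$$
Define
$$\mathcal E=\tfrac12\mathcal M(\chi,\chi)+\big((\tfrac a2+\epsilon q\tilde e+\tfrac13\epsilon q\vartheta)\vartheta,\vartheta\big)+\tfrac\epsilon2(L_0\theta,\theta).$$
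The coefficient in the middle term is at least $a/8$, so $\mathcal E^n$ is equivalent to $\mathcal N_n^2$.

Test the error equation with $\theta^{n+1}-\theta^n=\kappa\chi^{n+1/2}$. By (11), this function has $L^2$ norm at most $C\kappa(\mathcal N_n+\mathcal N_{n+1})$. The $L_1$ term has a favourable sign, and hence
$$
\mathcal E^{n+1}-\mathcal E^n\le C\epsilon\kappa\,(\mathcal N_n^2+\mathcal N_{n+1}^2+d^2)-(G^n,\vartheta^{n+1}-\vartheta^n). \tag{13}
$$
Summing over the levels, and summing the last term by parts, we obtain
$$\mathcal N_{n+1}^2\le Cd^2+C\epsilon\kappa\sum_{j\le n+1}\mathcal N_j^2 .$$
Since $\epsilon t_{n+1}\le T$, the discrete Gronwall inequality closes the induction.

*Stopped iteration.* Let $W_0=U^n,W_1,\dots,W_s$ be the iterates. Stopping at $W_s$ changes the stress in (4) by a term of $L^2$ norm at most
$$C\epsilon\|(W_s-W_{s-1})_x\|\le C\epsilon\kappa^{2s-2}\|(W_1-U^n)_x\|\le C\epsilon\kappa^{2s-2}(\kappa+d+\mathcal N_n),$$
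where we used (10) and (12). For $s\ge2$, its contribution to (13) is absorbed on replacing $d$ by $d+\kappa^{2s-2}$. ∎

### 3.4. Consistency

Lemma 4 requires a residual that carries a factor $\epsilon$. Taylor expansion of the wave operator to finite order cannot supply this when $\epsilon$ is much smaller than $\kappa$. We use an exact identity instead.

For a function $z(x,t)$ put
$$\mu z=\tfrac12\big[z(t+\tfrac\kappa2)+z(t-\tfrac\kappa2)\big],\qquad Dz=\tfrac1\kappa\big[z(t+\tfrac\kappa2)-z(t-\tfrac\kappa2)\big].$$
The sequences $\tilde U^n=I\mu z(t_n)$ and $\tilde V^n=IDz(t_n)$ satisfy the first equation of (4) exactly. Put $a_*=\nu^2a=\rho h^2/\kappa^2$. Their residual in the second equation is $\mathcal P[z]+\mathcal T[z]$, evaluated at $t=t_n+\kappa/2$, where
$$
\begin{aligned}
\mathcal P[z](\varphi)={}&(\rho\Pi ID^2z,\varphi)+(a_*\Pi\mu^2z_x,\varphi_x),\\
\mathcal T[z](\varphi)={}&\epsilon(L_0I\mu^2z+L_1I\mu Dz+L_2ID^2z,\varphi)+\big((a-a_*)\Pi\mu^2z_x+\epsilon b\Pi D^2z_x,\varphi_x\big)\\
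&+\epsilon\big(q\Psi(\Pi\mu z_x(t-\tfrac\kappa2),\Pi\mu z_x(t+\tfrac\kappa2)),\varphi_x\big).
\end{aligned}
$$
Every coefficient in $\mathcal T$ is $O(\epsilon+\eta)=O(\epsilon\lambda)$.

On a cell with midpoint $x_c$, write $x=x_c+h\xi$ with $|\xi|\le\frac12$. For functions $f$ and $g$ set
$$f_\pm=\tfrac12\int_{|s|<\frac12\pm\xi}f(x,t+\kappa s)\,ds,\qquad g_\pm=\tfrac12\big[g(x,t+\kappa(\tfrac12\pm\xi))+g(x,t-\kappa(\tfrac12\pm\xi))\big].$$
Summing over layers and cells, define
$$\mathcal Q[f,g](\varphi)=\sum\Big\{\varphi(x_c+\tfrac h2)\int(hf_++g_+)\,d\xi+\varphi(x_c-\tfrac h2)\int(hf_--g_-)\,d\xi\Big\}.$$

**Lemma 5.** *Let $z$ and $\tau$ be continuous and piecewise smooth, with $\tau=0$ at the ends. Put $f=\tau_x-\rho z_{tt}$ and $g=\tau-a_*z_x$. Then $\mathcal P[z]=-\mathcal Q[f,g]$.*

*Proof.* Take the cell $(0,h)$, the time $t=0$, and $\varphi=x/h$. Since $\mu^2=1+\kappa^2D^2/4$, the contribution of this cell to $\mathcal P$ is
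$$\frac{\rho h}{2\kappa^2}\big[z(h,\kappa)+z(h,-\kappa)-2z(0,0)\big].$$

Integrate $\rho z_{tt}+f=\tau_x$ over the triangle $|t|<\kappa x/h$, $0<x<h$. On its sloping sides, the terms in $z$ are
$$\frac\kappa ha_*z_x\pm\rho z_t=\frac{\rho h}\kappa\frac d{dx}z\Big(x,\pm\frac{\kappa x}h\Big),$$
and these integrate exactly. Dividing by $2\kappa$ gives
$$\frac{\rho h}{2\kappa^2}\big[z(h,\kappa)+z(h,-\kappa)-2z(0,0)\big]+\int(hf_++g_+)\,d\xi=\frac1{2\kappa}\int_{-\kappa}^\kappa\tau(h,t)\,dt .$$

Reflection gives the identity for $\varphi=1-x/h$, with $hf_--g_-$ on the left and minus the time average of $\tau(0,t)$ on the right. On summing over cells, these averages cancel at every node, including the interfaces, and vanish at the ends. ∎

**Lemma 6.** *Assume (7), $\kappa\le1$ and $\lambda\kappa^2\le1$. Suppose that $m=1$ or that the layers share a mesh. There are continuous functions $u_0=u,u_1,\dots,u_{m-1}$ with the following properties.*

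*(i) They depend on the mesh only through the numbers $\nu$, and the first derivatives of $\lambda^{-j}u_j$ are regular.*

*(ii) For $z=\sum_{j<m}\kappa^{2j}u_j$ and $0\le t\le T/\epsilon$, the residual has the form $(F,\varphi)+(G,\varphi_x)$, with*
$$\|F\|+\|G\|+\|G_t\|\le C\epsilon(\lambda\kappa^2)^m .$$

*(iii) $\|\mu z(0)-u^{\rm in}\|_1+\|Dz(0)-v^{\rm in}\|_1\le C(\lambda\kappa^2)^m$.*

*Proof.* Suppose first that the mesh is shared. Write $\langle f,g\rangle(\varphi)=(f,\varphi)+(g,\varphi_x)$.

*Local expansions.* On one cell, each of $\mathcal T[z]$, $\mathcal Q[f,g]$ and $\langle f,g\rangle$ has the form $h[A\varphi(x_c)+B\varphi_x]$. For $\mathcal Q$,
$$A=\int(f_++f_-)\,d\xi+\frac1h\int(g_+-g_-)\,d\xi,\qquad B=\frac h2\int(f_+-f_-)\,d\xi+\frac12\int(g_++g_-)\,d\xi .$$
Substitute $\xi\to-\xi$ in $g_-$. The term with $1/h$ then becomes a difference quotient in $x$, and hence an integral of $g_x$ with bounded weight. In the same way, $\mu Dz$ and $D^2z$ are averages of $z_t$ and $z_{tt}$.

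Fix $x_c$, $t$ and $\nu$, and put $h=\nu c\kappa$. All three pairs $(A,B)$ are then smooth functions of $\kappa$. They are even, by the substitution $\xi\to-\xi$ and the symmetry of $\Psi$. At $\kappa=0$, both $\mathcal Q[f,g]$ and $\langle f,g\rangle$ give $(A,B)=(f,g)$ at $(x_c,t)$. Matching Taylor coefficients successively, we can therefore write, to any finite order,
$$\mathcal T[z]\sim\sum_i\kappa^{2i}\langle T_i[z]\rangle,\qquad \mathcal Q[f,g]\sim\sum_i\kappa^{2i}\langle Q_i[f,g]\rangle .$$
Here $T_i$ and $Q_i$ are pairs of differential expressions whose coefficients are constant in each section. They have the following properties.

- $Q_0$ is the identity, and $T_0[z]=\big(\epsilon\mathcal Lz,\ (a-a_*)z_x+\epsilon bz_{xtt}+\epsilon qz_x^2\big)$.
- Each $Q_i$ is linear with bounded coefficients.
- Each $T_i$ has a linear part with coefficients $O(\epsilon\lambda)$ and a quadratic part with coefficients $O(\epsilon)$.
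- For $i\ge1$ only derivatives of $z,f,g$ occur, because the leading terms are exact for constants.

*Correctors.* Put $\tau=\sum_{j<m}\kappa^{2j}\sigma_j$ with $\sigma_0=\sigma$, and
$$\Phi_j=\big(\partial_x\sigma_j-\rho\,\partial_t^2u_j,\ \sigma_j-a_*\partial_xu_j\big).$$
By Lemma 5, the residual is $\mathcal T[z]-\mathcal Q[\sum_j\kappa^{2j}\Phi_j]$. Its coefficient of order zero is $T_0[u]-\Phi_0$, which vanishes by (1). The coefficient of $\kappa^{2j}$ vanishes if
$$
\Phi_j=T_0'[u]\,u_j+\epsilon(F_j,G_j), \tag{14}
$$
where $T_0'[u]$ is the linearisation and $\epsilon(F_j,G_j)$ collects the terms involving only lower indices.

Equation (14) is precisely (9) for $(w,\tau)=(u_j,\sigma_j)$, with $p=2qu_x$. We solve it with the initial data
$$u_j(0)=-\sum_{i=1}^j\frac{\partial_t^{2i}u_{j-i}(0)}{4^i(2i)!},\qquad \partial_tu_j(0)=-\sum_{i=1}^j\frac{\partial_t^{2i+1}u_{j-i}(0)}{4^i(2i+1)!}.$$

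We claim that the first derivatives of $\lambda^{-j}u_j$ and of $\epsilon^{-1}\lambda^{-j-1}\Phi_j$ are regular, and that all their derivatives at $t=0$ are pulses. For $j=0$ this follows from Theorem 1 and $\Phi_0=T_0[u]$.

Suppose that the claim holds for indices below $j$. The terms in $\epsilon(F_j,G_j)$ are of three kinds:

- linear parts of $T_i[u_{j-i}]$ with $i\ge1$, of size $\epsilon\lambda^{j-i+1}$;
- terms $Q_i[\Phi_{j-i}]$ with $i\ge1$, of the same size;
- quadratic terms in $u_k$ and $u_{k'}$ with $k+k'\le j$, of size $\epsilon\lambda^{k+k'}$.

Thus $\lambda^{-j}(F_j,G_j)$ satisfies the hypotheses of Lemma 3. That lemma and (14) prove the claim, and hence (i). Property (iii) follows from the choice of initial data and Taylor's theorem.

*Remainder.* Expand each contribution to $(A,B)$ up to total order $\kappa^{2m}$. All lower orders cancel by construction. A linear term of index $j<m$ leaves a remainder of size $\epsilon\lambda^{j+1}\kappa^{2m}$. A quadratic term leaves one of size $\epsilon\lambda^{k+k'}\kappa^{2\max(m,k+k')}$. Both sizes are at most $\epsilon(\lambda\kappa^2)^m$.

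Each remainder is bounded by its size times the supremum of finitely many regular functions over the cell and the interval $[t-\kappa,t+\kappa]$. For a regular function $w$, the sum $\sum h\sup|w|^2$ over cells is bounded. This follows from
$$h\sup_{\rm cell}|w|^2\le2\int_{\rm cell}(w^2+h^2w_x^2)$$
and from $|w(x,s)|\le|w(x,t)|+\int|w_t|$. The same bounds hold after one time derivative. Taking $F=A$ and $G=B$ on each cell proves (ii).

Finally, suppose that $m=1$ and the meshes differ between layers. Only the first term of $\mathcal T$ mixes the meshes. By the interpolation estimate $\|Iw-w\|\le C\kappa^2\|w_{xx}\|$, it equals $\epsilon(\mathcal Lu,\varphi)+(F',\varphi)$ with $\|F'\|\le C\epsilon\kappa^2$. The preceding argument then applies to each layer separately. ∎

### 3.5. Proof of Theorem 2

Since $h_{\min}\le2\Lambda\kappa$, condition (8) makes both $\kappa$ and $\lambda\kappa^2$ small. Take $z$ from Lemma 6, and set $\tilde U^n=I\mu z(t_n)$ and $\tilde V^n=IDz(t_n)$. Then
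$$\|\tilde U^n_x-\Pi u_x(t_n)\|_0+\|\Pi\tilde V^n-\Pi Iu_t(t_n)\|\le C\lambda\kappa^2 .$$
The hypotheses of Lemma 4 hold with $d=C(\lambda\kappa^2)^m$. Taking $m=1$ proves (a) and (b).

For (c), use Lemma 6 with $m+1$ terms for each of the $m$ computations. By Lemma 4, (11) and (8),
$$\|\theta_x^n\|_0\le C(1+h_{\min}^{-1/2})(\lambda\kappa^2)^{m+1}\le C(\lambda\kappa^2)^m .$$
The computations have the same numbers $\nu$, and so the same correctors $u_j$. Expanding $\mu z$ and averaging over the original cells gives
$$\big(IU_{(i)}^{\,in}\big)_x=\Pi u_x(t_n)+\sum_{j=1}^{m-1}\Big(\frac\kappa i\Big)^{2j}\Pi w_j(t_n)+O\big((\lambda\kappa^2)^m\big)$$
in the norm $\|\cdot\|_0$, where the functions $w_j$ do not depend on $i$. The $\omega_i$ are Lagrange extrapolation weights, so $\sum_i\omega_i=1$ and $\sum_i\omega_ii^{-2j}=0$ for $1\le j<m$. This proves (c).

Part (d) follows from the last assertion of Lemma 4, with $s=2$ and $s=m+2$ respectively. ∎

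### 3.6. Finite Delamination

Consider the perfectly bonded bar of [7, 8], for which $K=1$ and $c=1$. Let a delamination of any length $\ell$ lie between two bonded sections of length at least $1/\epsilon$. Choose $\kappa\le\frac12$ so that $\ell/\kappa$ is an integer.

Then $\nu=1$ in the delamination, and (3) gives $\eta\le2\epsilon\kappa$. Hence $\lambda\le2$ and $h_{\min}\ge\kappa/2$. Under (7), once $\kappa$ is below a threshold independent of $\epsilon$ and $\ell$,
$$\max_{t_n\le T/\epsilon}\|\widehat U^n_x-\Pi u_x(t_n)\|_\infty\le C\kappa^{2m}.$$
This controls the strain profile from which the delamination length is inferred in [7, 8].

The same conclusion holds for a soft bond when the speeds of the layers differ by $O(\epsilon)$, because a shared mesh then has $\eta=O(\epsilon)$. For the distinct speeds considered in [9], each layer is given its own mesh. Theorem 2(b) then applies with $\lambda\le1+C\kappa/(\epsilon\ell_{\min})$, where $\ell_{\min}$ is the shortest section length.

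The factor $\lambda$ matches the dispersion relation of the scheme. For one linear uncoupled layer, this relation is
$$\frac4{\kappa^2}\tan^2\frac{\omega\kappa}2=\frac{a\tilde k^2}{\rho+\epsilon b\tilde k^2},\qquad \tilde k=\frac2h\tan\frac{kh}2 .$$
The frequency error at fixed $k$ is $\frac1{12}(\nu^2-1)c^3k^3\kappa^2+O(\epsilon\kappa^2+\eta\kappa^4)$. Its first term accumulates to a phase error of order $\eta\kappa^2/\epsilon$ by time $1/\epsilon$.

## 4. Conclusions

We have given a conservative scheme for layered bars with any number of sections, together with a convergence proof on the time scale of soliton evolution. It needs no ghost points or choice of roots, and it admits viscous and inertial coupling between layers. On fitted meshes it is of second order uniformly in $\epsilon$, using two banded solves per step. On a shared fitted mesh, extrapolation gives any even order.

The results have four limitations:

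- Condition (7) is proved only for small $\epsilon$ and for a value of $T$ determined by the data. Beyond that range it is a hypothesis on the exact solution.
- The coupling matrices must be symmetric and positive semidefinite.
- Uniformity in $\epsilon$ requires $\eta=O(\epsilon)$. Otherwise the bounds hold with the stated factor $\lambda$.
- Orders above two are proved only for a shared mesh.

No numerical experiments are reported.
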